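\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\aYD}{\mathbf{aYD}}
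\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Hopf-cyclic (co)homology of quantum groups and its Morita invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hopf-cyclic homology and cohomology of all connected complex Hopf algebras and of all quantized universal enveloping algebras, with arbitrary stable anti Yetter-Drinfel'd coefficients. As mixed complexes, both theories are given by the two Chevalley-Eilenberg differentials of the associated Lie bialgebra. In finite dimension, the periodic theories are the cohomology of Kostant's cubic Dirac operator for the Drinfel'd double. Our main application is a Morita invariance theorem. For a connected Hopf algebra of finite Gelfand-Kirillov dimension, periodic (co)homology with finite-dimensional coefficients is determined, up to a shift of parity, by the braided category of finite-dimensional Yetter-Drinfel'd modules.
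\end{abstract}

\keywords{Hopf-cyclic cohomology; Morita equivalence; Lie bialgebras; quantization; Dirac cohomology}
\maketitle

\section{Introduction}

Hopf-cyclic cohomology was introduced by Connes and Moscovici \cite{CM} as the counterpart, for a Hopf algebra, of the homology of a Lie algebra. It comes with a dual homology theory, takes coefficients in stable anti Yetter-Drinfel'd modules \cite{HKRS}, and extends to left Hopf algebroids \cite{KK}. Two basic questions about it are how to compute it, and which equivalences leave it unchanged.

El Kaoutit and Kowalzig \cite{EKK} address both. They prove invariance under Morita equivalence of the base algebra, and deduce that the cyclic theory of a Hopf algebroid over a rational noncommutative torus is given by Lie algebroid homology. They also point out that a general notion of Morita equivalence is lacking, and that theirs gives nothing for Hopf algebras.

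Their computation rests on the cocommutative case, and so do most of the others. Connes and Moscovici treated enveloping algebras and the Hopf algebras $\mathcal H_n$ of transverse geometry. Rangipour and S\"utl\"u allowed general coefficients for enveloping algebras, and for their bicrossed products with commutative Hopf algebras \cite{RS1,RS2}. For quantum groups there are computations with particular coefficients, by Crainic for $U_q(\mathfrak{sl}_2)$ \cite{Cr}, by Kaygun and S\"utl\"u in higher rank \cite{KS}, and by Feng and Tsygan for quantized function algebras \cite{FT}. We know of no general formula beyond these cases.

In this paper we give such a formula for two classes. The first consists of all connected Hopf algebras, and contains enveloping algebras, function algebras of prounipotent groups, and the $\mathcal H_n$. The second consists of all quantized universal enveloping (QUE) algebras. By Etingof-Kazhdan theory, a Hopf algebra $H$ in either class is the quantization of a Lie bialgebra $\g$, possibly of infinite dimension. We define anti Yetter-Drinfel'd modules $M$ over $\g$. For these, $\Lambda\g\ot M$ carries the Chevalley-Eilenberg boundary $\partial$ of the bracket and the Chevalley-Eilenberg coboundary $d$ of the cobracket.

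\begin{thmA}
Let $H$ be a connected Hopf algebra over $\C$, or a QUE algebra over $\C[[\hbar]]$, and let $\g$ be its Lie bialgebra. There is an equivalence $M\mapsto\tilde M$ between stable anti Yetter-Drinfel'd modules over $\g$ and over $H$, together with natural chains of quasi-isomorphisms of mixed complexes
\[
\big(C^\bullet(H,\tilde M),b,B\big)\simeq(\Lambda^\bullet\g\ot M,d,\partial),\qquad
\big(C_\bullet(H,\tilde M),b,B\big)\simeq(\Lambda^\bullet\g\ot M,\partial,d).
\]
In the QUE case, modules are topologically free and tensor products are completed.
\end{thmA}

This determines the simplicial, cyclic and periodic groups of both theories. If $\g$ has finite dimension, then $\partial-d$ is Kostant's cubic Dirac operator $\cD$ for the double $\dd=\g\oplus\g^*$. That operator does not depend on the decomposition of $\dd$, which leads to a Morita invariance theorem. The hypothesis is braided equivalence of Drinfel'd centres, the condition which characterises categorical Morita equivalence for fusion categories \cite{ENO}.

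\begin{thmB}
Let $H$ and $H'$ be connected Hopf algebras over $\C$ of finite Gelfand-Kirillov dimension.
\begin{enumerate}
\item For every stable anti Yetter-Drinfel'd module $\tilde M$ over $H$,
\[
HP^\bullet(H,\tilde M)\simeq HP_\bullet(H,\tilde M)\simeq\ker\cD/\operatorname{im}\cD .
\]
\item A $\C$-linear braided equivalence between the categories of finite-dimensional Yetter-Drinfel'd modules over $H$ and $H'$ induces an equivalence $N\mapsto N'$ of finite-dimensional stable anti Yetter-Drinfel'd modules. There is an $\epsilon\in\mathbb Z/2$ such that, for all $N$,
\[
HP^\bullet(H,N)\simeq HP^{\bullet+\epsilon}(H',N'),\qquad HP_\bullet(H,N)\simeq HP_{\bullet+\epsilon}(H',N').
\]
\end{enumerate}
\end{thmB}

The proof of Theorem A has two steps. In \S\ref{sec:q} we extend \v Severa's form of quantization \cite{Sev,PS} to anti Yetter-Drinfel'd modules, and show that the stability operator is the exponential of a Casimir operator. The corresponding equivalence for ordinary Yetter-Drinfel'd modules is due to Etingof and Kazhdan \cite{EK6}. In \S\ref{sec:main} we show that the mixed complexes are determined by this operator and by their (co)homology in degree zero. Here we resolve a stable module by a complex which is stable only up to homotopy. This idea comes from the homological algebra of hypersurfaces \cite{Eis}, and from Shapiro's mixed anti Yetter-Drinfel'd contramodules \cite{Sha}.

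Section \ref{sec:app} contains the proof of Theorem B and a computation for quantized simple Lie algebras. It also extends Theorem A to left Hopf algebroids of action type, which recovers the torus example of \cite{EKK}. General Hopf algebroids are not treated.

\section{Preliminaries}

\subsection{Some conventions}
We work over a commutative $\mathbb Q$-algebra $\kk$. Hopf algebras and Lie bialgebras are assumed flat over $\kk$, while their modules are arbitrary. A Hopf algebra is \emph{connected} if each element of $\ker\ve$ is killed by some iterate of the reduced coproduct. Its antipode $S$ is then bijective, and each nonzero comodule $Y$ has nonzero coinvariants $Y^{\co H}$.

A \emph{mixed complex} is a nonnegatively graded module with two anticommuting differentials $b,B$ of opposite degrees $\pm1$. Quasi-isomorphisms are taken with respect to the first differential. They induce isomorphisms on cyclic and periodic (co)homology, the latter being formed with products in homology and with sums in cohomology. Commutators of graded operators are graded.

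\subsection{Hopf-cyclic (co)homology}
Let $H$ be a Hopf algebra with bijective antipode. An \emph{anti Yetter-Drinfel'd (aYD) module} is a right module and left comodule $M$ such that
\begin{equation}\label{ayd}
(mh)_{(-1)}\ot(mh)_{(0)}=S(h_{(3)})m_{(-1)}h_{(1)}\ot m_{(0)}h_{(2)}.
\end{equation}
These form a category $\aYD(H)$. The map $\sigma(m)=m_{(0)}m_{(-1)}$ is a natural automorphism in this category, with inverse $m\mapsto m_{(0)}S^{-1}(m_{(-1)})$. The module is \emph{stable} if $\sigma=\id$. Replacing $S$ by $S^{-1}$ in \eqref{ayd} defines \emph{Yetter-Drinfel'd modules}, whose category is braided by $m\ot x\mapsto x_{(0)}\ot mx_{(-1)}$.

An aYD module defines a para-cocyclic module $H^{\ot\bullet}\ot M$ and a para-cyclic module $M\ot H^{\ot\bullet}$; see \cite{HKRS,KK}, or \cite[\S2.6]{EKK} for the formulas. In degree $n$, both are isomorphic to $M\ot_HH^{\ot(n+1)}$ with the (co)cyclic operator
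\[
m\ot h^0\ot\cdots\ot h^n\longmapsto m_{(0)}\ot h^1\ot\cdots\ot h^n\ot m_{(-1)}h^0 .
\]
Its $(n+1)$-st power is induced by $\sigma$. We write $C^\bullet(H,M)$ and $C_\bullet(H,M)$ for the normalised complexes. By \cite{GJ}, their Hochschild and Connes operators satisfy
\begin{equation}\label{para}
b^2=B^2=0,\qquad bB+Bb=1-\sigma.
\end{equation}
With the differential $b$ they are the cobar complex of the comodule $M$ and the bar complex of the module $M$. In particular, they are exact in $M$, and their (co)homology in degree zero is $M^{\co H}$ and $M\ot_H\kk$, respectively. The higher groups vanish for cofree comodules $H\ot V$ and for free modules $V\ot H$, respectively.

\subsection{Lie bialgebras and their modules}
Let $\g$ be a Lie bialgebra with cobracket $\delta x=x_{[1]}\ot x_{[2]}$. The map
\[
Dx:=\tfrac12[x_{[2]},x_{[1]}]
\]
is a derivation and a coderivation of $\g$. A left $\g$-comodule has a coaction $\lambda m=m_{[-1]}\ot m_{[0]}$ with $(\delta\ot1)\lambda=(1-\mathrm{flip}_{12})(1\ot\lambda)\lambda$. We call cobrackets and coactions \emph{cooperations}, and brackets and actions \emph{operations}. We assume that $\g$ and its comodules are \emph{conilpotent}: each element is killed by all sufficiently long composites of cooperations.

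\begin{definition}
A \emph{module of level $\ell$} is a right $\g$-module and conilpotent left $\g$-comodule $M$ such that
\begin{equation}\label{level}
\lambda(mx)=[m_{[-1]},x]\ot m_{[0]}+m_{[-1]}\ot m_{[0]}x+x_{[1]}\ot mx_{[2]}-\ell\,Dx\ot m.
\end{equation}
Its \emph{Casimir operator} is $\kappa(m):=m_{[0]}m_{[-1]}$. Modules of level one are called \emph{aYD modules} and form a category $\aYD(\g)$. Such a module is \emph{stable} if $\kappa=0$.
\end{definition}

Modules of level zero are the usual Drinfel'd-Yetter modules. For $\delta=0$, stable aYD modules were introduced in \cite{RS1}. Tensor products carry the action and coaction given by the Leibniz rule, and levels add. We put $\Gamma(M):=\ker\lambda$.

\begin{lemma}\label{lem:kappa}
On a module of level $\ell$,
\[
\kappa(mx)=\kappa(m)x+(1-\ell)\,mDx,\qquad \lambda\kappa=\big(1\ot\kappa+(1-\ell)D\ot1\big)\lambda .
\]
In particular, $\kappa$ is a natural endomorphism of the identity functor of $\aYD(\g)$.
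\end{lemma}

\begin{proof}
The first formula follows from \eqref{level} and $mx_{[2]}x_{[1]}=mDx$. For the second, write $(1\ot\lambda)\lambda m=y\ot z\ot n$. The comodule axiom gives $(D\ot1)\lambda m=[z,y]\ot n$. Together with \eqref{level}, it also gives
\[
\lambda\kappa m=[z,y]\ot n+z\ot ny+(y\ot nz-z\ot ny)-\ell\,[z,y]\ot n.\qedhere
\]
\end{proof}

\subsection{Universal maps}
Let $X_1,\dots,X_r$ be modules of some level, or just comodules. A \emph{diagram} is a map
\[
\g^{\ot p}\ot X_1\ot\cdots\ot X_r\longrightarrow\g^{\ot q}\ot X_1\ot\cdots\ot X_r
\]
composed of permutations, operations and cooperations. Its \emph{order} is the number of cooperations.

\begin{lemma}\label{lem:nil}
Each element is killed by all diagrams of sufficiently large order.
\end{lemma}

\begin{proof}
The cocycle condition and \eqref{level} rewrite an operation followed by a cooperation as a combination of terms in which one cooperation is followed by one operation. Hence every diagram is a combination of diagrams of the same order in which all cooperations come first. Now use conilpotence.
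\end{proof}

Consider a map $f$ between tensor products of the $X_i$ and of copies of $\g$ and $\Sym\g$. We call $f$ \emph{universal} if, on each product of symmetric powers, it is a series $\sum_{N\ge0}f_N$, where $f_N$ is a finite combination of diagrams of order $N$ with rational coefficients independent of $\g$ and the $X_i$. Such series are locally finite by Lemma \ref{lem:nil}, and can be composed. The \emph{leading term} $f_0$ is found by setting all cooperations equal to zero. If $f_0=\id$, the geometric series provides a universal inverse of $f$.

\subsection{Induced and coinduced modules}\label{ss:ind}
For a comodule $V$, the free module $V\ot U\g$ has a unique coaction which extends that of $V$ and satisfies \eqref{level}. For $\ell=0$ this is the usual construction of Verma modules, as in \cite{EK2}, and needs no conilpotence. For $\ell=1$, apply it to the Lie bialgebra $\g\oplus\kk z$ with $[z,x]=-Dx$ and $\delta z=0$, and to $V$ with the coaction $\lambda+z\ot\id$. Then restrict to $V\ot U\g$ and subtract $z\ot\id$.

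The resulting comodule is conilpotent by the proof of Lemma \ref{lem:nil}. We denote this aYD module by $\Ind V$. The functor $\Ind$ is left adjoint to forgetting the action. After symmetrisation $\Sym\g\simeq U\g$, the structure maps of $\Ind V$ are universal, and its coaction has leading term zero.

Reversing all diagrams in the level zero module $U\g$ gives the algebra $A=\Sym\g$ of functions on the dual prounipotent group; see \cite{EK2,EG}. It is a commutative Hopf algebra with the Baker-Campbell-Hausdorff coproduct, and its left comodules are the conilpotent $\g$-comodules. The dressing action makes the regular comodule $A$ a module of level zero. This action is universal, and each of its diagrams contains a bracket. The product $\mu$ and the unit $\eta$ are morphisms of modules of level zero, and $\ve(A\g)=0$. For every comodule $X$, the comodule $A\ot X$ is cofree, and
\[
\ev:=\ve\ot1\colon\Gamma(A\ot X)\longrightarrow X
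\]
is bijective with universal inverse.

\subsection{The Dirac complex}\label{ss:dirac}
Let $M\in\aYD(\g)$. On $\Lambda\g\ot M$, let $\psi(\omega)$ be left multiplication by $\omega\in\Lambda\g$. Let $L_x$ be the diagonal right action of $x\in\g$, so that $L_xy=[y,x]$. Put $dx=-\frac12x_{[1]}\wedge x_{[2]}$. The Chevalley-Eilenberg differentials are determined by
\[
\partial m=0,\quad[\partial,\psi(x)]=L_x,\qquad\qquad dm=-\lambda m,\quad[d,\psi(x)]=\psi(dx).
\]
In degree zero, the cohomology of $d$ is $\Gamma(M)$ and the homology of $\partial$ is $M/M\g$. By the standard Koszul resolutions, the higher groups vanish for $M=A\ot X$ and for $M=\Ind V$, respectively.

\begin{lemma}\label{lem:lap}
We have $d\partial+\partial d=-1\ot\kappa$.
\end{lemma}

\begin{proof}
This is clear on $M$. It therefore suffices to show that
\[
N_x:=[[d,\partial],\psi(x)]=[d,L_x]+[\partial,\psi(dx)]=[d,L_x]+\psi(x_{[1]})L_{x_{[2]}}-\psi(Dx)
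\]
vanishes. It vanishes on $M$ by \eqref{level} with $\ell=1$. Moreover, $[N_x,\psi(y)]$ is multiplication by
\[
d[y,x]-L_xdy+x_{[1]}\wedge[y,x_{[2]}]=d[y,x]-L_xdy+L_ydx,
\]
which is zero by the cocycle condition.
\end{proof}

\section{Quantization of anti Yetter-Drinfel'd modules}\label{sec:q}

We first place modules of levels zero and one in a common braided category. We then review \v Severa's construction, in the form dual to \cite{Sev}, and apply it in that category. The outcome is Theorem \ref{thm:equiv}.

\subsection{A braided category}\label{ss:braided}
The objects of $\cY$ are words $X=X_1\ot\cdots\ot X_n$ whose letters are modules of level zero or one. Words of total level at least two are declared to be zero. A word of level zero is equipped with $D_X:=\sum_i\kappa_{X_i}$. Morphisms are the linear and colinear maps between words of equal level. In level zero they are also required to commute with $D$.

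Put $C_X=\kappa_X-D_X$ in level zero and $C_X=\kappa_X$ in level one. By Lemma \ref{lem:kappa} this is a natural endomorphism in $\cY$. Hence so is
\begin{equation}\label{t1}
t_{X,Y}:=C_X\ot1+1\ot C_Y-C_{X\ot Y}.
\end{equation}
If $X$ has level zero and $Y$ has level $\ell$, then
\begin{equation}\label{t2}
t_{X,Y}(x\ot y)=-x_{[0]}\ot yx_{[-1]}-xy_{[-1]}\ot y_{[0]}-\ell\,D_Xx\ot y .
\end{equation}
Thus $t$ is symmetric and $t_{X,Y\ot Z}=t_{12}+t_{13}$. Fix a rational Drinfel'd associator $\Phi$. By \cite{Dr}, the associativity constraint $\Phi(t_{12},t_{23})$ and the braiding $\beta=\mathrm{flip}\circ e^{t/2}$ make $\cY$ a braided monoidal category. The series converge by Lemma \ref{lem:nil}. We use this structure from now on, and omit associativity constraints from the notation.

Let $\cV$ be the analogous category of $\kk$-modules of level zero or one, where those of level zero carry a locally nilpotent operator $D$, and $t$ is the last term of \eqref{t2}. In $\cV$ all $t_{ij}$ commute, so $\Phi$ acts trivially. The braiding is the flip in level zero. For $x$ of level zero and $m$ of level one, it is
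\[
\beta(x\ot m)=m\ot ax,\qquad\beta(m\ot x)=ax\ot m,\qquad\text{where }a:=e^{-D/2}.
\]
By \eqref{t2}, the natural maps $\Gamma(X)\ot\Gamma(Y)\to\Gamma(X\ot Y)$ commute with $t$. They therefore make $\Gamma\colon\cY\to\cV$ a braided lax monoidal functor.

The map $\mu t_{A,A}$ is colinear, takes values in the cofree comodule $A$, and is killed by $\ve$. Hence it is zero. It follows that $\mu$ commutes with $D$, and that $A$ is a commutative associative algebra in the braided category $\cY$.

\subsection{The Hopf algebra}\label{ss:hopf}
Put $\Psi X:=\Gamma(A\ot X)$ and $H:=\Psi A$. Through $\ev$ we identify $\Psi X$ with $X$, and $H$ with $\Sym\g$, as $\kk$-modules. Define
\begin{align*}
J&\colon\Psi X\ot\Psi Y\to\Psi(X\ot Y)&&\text{by }(\mu\ot1\ot1)(1\ot\beta_{X,A}\ot1),\\
\theta&\colon\Gamma(X\ot A)\ot\Gamma(A\ot Y)\to\Gamma(X\ot A\ot Y)&&\text{by }1\ot\mu\ot1,\\
\iota&\colon\Gamma X\to\Psi X&&\text{by }\eta\ot1.
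\end{align*}
After evaluation, $J$ and $\theta$ are universal endomorphisms of $X\ot Y$. Indeed, each $t_{ij}$ contributes an operation, so only finitely many terms of $\Phi$ and $e^{t/2}$ enter in each order. If all cooperations vanish, then $\Psi X=1\ot X$ and the $t_{ij}$ act by zero on the elements concerned. Both leading terms are thus the identity, and $J$ and $\theta$ are bijective. In particular, $(\Psi,J)$ is a strong monoidal functor. Set
\[
\rho_X:=\theta^{-1}\Gamma(1\ot\eta\ot1)\colon\Psi X\longrightarrow H\ot\Psi X.
\]

\begin{proposition}[after \v Severa]\label{prop:sev}
With product $\Psi(\mu)J$, coproduct $\rho_A$ and counit $\Gamma(\mu)$, the module $H$ is a connected Hopf algebra, and $a$ is a Hopf automorphism. Moreover:
\begin{enumerate}
\item $\rho_X$ is a coaction, and $\iota$ identifies $\Gamma X$ with $(\Psi X)^{\co H}$.
\item $J$ is colinear, when $\Psi X\ot\Psi Y$ is given the coaction $x_{(-1)}a^{\ell}(y_{(-1)})\ot x_{(0)}\ot y_{(0)}$ and $\ell$ is the level of $X$.
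\item $\Gamma(\mu\ot1)J=\ve\ot1$ on $H\ot\Psi X$, and $\Gamma\big((\mu\ot1)(1\ot\beta_{X,A})\big)J=1\ot\ve$ on $\Psi X\ot H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Under the iterate of $\theta$, both $(\rho_A\ot1)\rho_X$ and $(1\ot\rho_X)\rho_X$ become the insertion of two units. The counit axioms follow from the unit axioms of $A$. The coinvariants form the equaliser of the two maps $\Gamma(A\ot X)\rightrightarrows\Gamma(A\ot A\ot X)$ which insert a unit. This equaliser is $\Gamma X$, since $\Gamma$ is left exact and $\eta$ splits over $\kk$.

For an algebra $A'$ in $\cY$ or $\cV$, the functor $A'\ot-$ is lax monoidal by the formula defining $J$. Since $A$ is commutative, $\mu$ and $\eta$ are algebra maps. Since $\Gamma$ is braided, both
\[
\theta\colon H\ot\Psi(-)\to\Gamma(A\ot A\ot-)\qquad\text{and}\qquad\Gamma(1\ot\eta\ot1)\colon\Psi\to\Gamma(A\ot A\ot-)
\]
are then monoidal transformations. Hence so is $\rho$, which is (ii). In particular, $H$ is a bialgebra, and its structure maps commute with $D$. Part (iii) follows from the naturality of $\beta$ and the associativity and commutativity of $\mu$.

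The coproduct is universal. A diagram from $\Sym^p\g$ to $(\Sym^{>0}\g)^{\ot n}$ has order at least $n-p$. So $H$ is connected by Lemma \ref{lem:nil}, and therefore a Hopf algebra.
\end{proof}

\begin{lemma}\label{lem:S}
The antipode is $S=\Gamma(\beta_{A,A})$, and $S^2=a^{-2}$.
\end{lemma}

\begin{proof}
For $h\in H=\Gamma(A\ot A)$, the element $J^{-1}\iota h$ of $H\ot H$ is coinvariant, and $\ve\ot1$ sends it to $h$. It is therefore $S(h_{(1)})\ot h_{(2)}$. Applying $1\ot\ve$ and Proposition \ref{prop:sev}(iii) gives the first claim. We have $C_A=0$, and $\kappa_{A\ot A}$ vanishes on $H$. So $t_{A,A}=D$ on $H$ by \eqref{t1}, and $S^2=e^D$.
\end{proof}

\subsection{$H$-modules and $H$-comodules}\label{ss:mod}
Let $M\in\aYD(\g)$ and $\tilde M:=\Psi M$. For a word $X$ of level zero, put
\[
c_X:=J^{-1}\Psi(\beta_{X,M}^{-1})J\colon\tilde M\ot\Psi X\longrightarrow\Psi X\ot\tilde M.
\]
Define a map $\tilde M\ot H\to\tilde M$ by
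\begin{equation}\label{action}
m\cdot a(h):=(\ve\ot1)c_A(m\ot h)=\Gamma\big((\mu\ot1)(1\ot\beta_{A,M}^{-1})\big)J(m\ot h).
\end{equation}

\begin{proposition}\label{prop:ayd}
With \eqref{action} and $\rho_M$, the module $\tilde M$ is an aYD module over $H$. Its stability operator is $\sigma=\Psi(e^{\kappa})$.
\end{proposition}

\begin{proof}
The maps $c_X$ are colinear and natural in $X$. By the hexagon axiom, $J$ identifies $c_{X\ot Y}$ with $(1\ot c_Y)(c_X\ot1)$. Naturality with respect to $\mu$ and $\eta$ now shows that \eqref{action} is an action.

Let $x\in\Gamma X$. As $\Gamma$ is braided,
\[
\Psi(\beta_{X,M})J(\iota x\ot m)=\Gamma(\beta_{X,A\ot M})(x\ot m)=m\ot ax=J(m\ot\iota ax).
\]
Thus $c_X(m\ot x)=a^{-1}x\ot m$ for coinvariant $x\in\Psi X$. For arbitrary $x\in\Psi X$, apply $c_{A\ot A\ot X}$ to
\[
m\ot x_{(-2)}\ot\big(S(x_{(-1)})\ot x_{(0)}\big),
\]
multiply the two factors $H$, and apply $\ve$. By naturality the result is $c_X(m\ot x)$. On the other hand, the element in brackets is coinvariant, so the case just treated applies to it. This gives
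\begin{equation}\label{c}
c_X(m\ot x)=a^{-1}(x_{(0)})\ot m\cdot a(x_{(-1)}).
\end{equation}
Write out the colinearity of $c_A$ using \eqref{c} and Proposition \ref{prop:sev}(ii). Apply $\ve$ to the middle factor, and replace $a(h)$ by $h$. We obtain
\[
m_{(-1)}h_{(1)}\ot m_{(0)}h_{(2)}=a^{-2}(h_{(2)})\,(mh_{(1)})_{(-1)}\ot(mh_{(1)})_{(0)}.
\]
Since $a^{-2}=S^2$ and $S(h_{(2)})S^2(h_{(1)})=\ve(h)$, this implies \eqref{ayd}.

For $m\in\Gamma(A\ot M)$, put $w:=J^{-1}\iota\Gamma(\beta_{M,A}^{-1})m\in\tilde M\ot H$. This element is coinvariant, and $(1\ot\ve)w=m$ by Proposition \ref{prop:sev}(iii). Hence $w=m_{(0)}\ot a^{-1}S^{-1}(m_{(-1)})$. By \eqref{action},
\[
\sigma^{-1}(m)=(\ve\ot1)c_A(w)=\Gamma(\beta_{A,M}^{-1}\beta_{M,A}^{-1})m=e^{-t_{A,M}}m.
\]
Finally, $t_{A,M}=1\ot\kappa_M-\kappa_{A\ot M}$ by \eqref{t1}, and the last term vanishes on $\Gamma(A\ot M)$.
\end{proof}

\begin{lemma}\label{lem:free}
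\begin{enumerate}
\item For every comodule $V$, the action map $V\ot H\to\Psi(\Ind V)$ is bijective.
\item For every $M\in\aYD(\g)$, the map $\ev$ induces an isomorphism $\tilde M\ot_H\kk\simeq M/M\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The action $M\ot\Sym\g\to M$ is universal. On $\Sym^n\g$, its leading term is given by a symmetric multilinear element of the free associative algebra on $n$ letters. It is therefore a multiple of the symmetrised product.

To find the multiple, take $\g$ abelian with a finite basis, and set all cooperations equal to zero. Write elements of $A$ as polynomials $f(y)$, and let $z$ be the tuple of operators by which the basis acts on $M$. All $t_{ij}$ commute, so $\Phi$ acts trivially, and $e^{t/2}$ acts on $A\ot M$ by the substitution $y\mapsto y-z/2$. The element $h\in H$ corresponding to $f$ is $f(y''-y')$. Then $J(m\ot h)=f(y''-y'+z/2)m$. The inverse braiding in \eqref{action} adds another $z/2$, and $\mu$ sets $y'=y''$. Hence $m\cdot h=f(z)m$, and the multiple is $1$.

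After symmetrisation, the map in (i) is thus a universal endomorphism of $V\ot\Sym\g$ with leading term $\id$. So it is bijective.

(ii) On a word with one letter $M$ and all other letters $A$, apply $M\to M/M\g$ to the former and $\ve$ to the latter. The resulting map kills the image of each $t_{ij}$, because every term of \eqref{t2} ends with an action. It is therefore unchanged by associativity constraints, braidings and $\mu$. By \eqref{action}, $\ev$ induces a natural map $\tilde M\ot_H\kk\to M/M\g$. For $M=\Ind V$ this is the identity of $V$, by (i). Both functors are right exact, and every $M$ is a quotient of $\Ind M$, so the claim follows.
\end{proof}

\begin{theorem}\label{thm:equiv}
The functor $\Psi\colon\aYD(\g)\to\aYD(H)$ is an equivalence, and $M$ is stable if and only if $\tilde M$ is.
\end{theorem}

\begin{proof}
Both are Grothendieck categories, and $\Psi$ is the identity on underlying $\kk$-modules. So $\Psi$ is exact, preserves colimits and reflects isomorphisms. It has a right adjoint $G$, which preserves injectives.

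The object $E=\Ind\kk$ represents $\Gamma$. By Lemma \ref{lem:free}, $\Psi E$ is free on one coinvariant generator. By \eqref{ayd}, it therefore represents the functor of coinvariants on $\aYD(H)$. The counit $\Psi GY\to Y$ thus induces a bijection
\[
(\Psi GY)^{\co H}=\Hom(E,GY)=\Hom(\Psi E,Y)=Y^{\co H}.
\]
Its kernel has no nonzero coinvariants, and so is zero.

Suppose that $Y$ is injective. Then the embedding $GY\to A\ot GY$ splits. Through $\theta$, the comodule $\Psi(A\ot GY)$ is cofree. Hence $H^1(H,\Psi GY)=0$. By the long exact sequence, the cokernel of the counit has no nonzero coinvariants, and so it is zero too. Since $\Psi G$ is left exact, the counit is invertible for every $Y$. The unit is then invertible by the triangle identity.

The last statement follows from Proposition \ref{prop:ayd}, as $\kappa$ is locally nilpotent.
\end{proof}

\begin{rem}\label{rem:zero}
The same arguments apply to the category of all modules of level zero, with no operators $D_X$ and with $a=1$. They give an equivalence onto the Yetter-Drinfel'd modules over $H$. Here $J$ is $H$-linear by the hexagon axiom, and \eqref{c} shows that the inverse braiding corresponds to the Yetter-Drinfel'd braiding. This is the conilpotent form of the braided equivalence of \cite{EK6}.
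\end{rem}

\subsection{Dequantization}\label{ss:deq}
Let $\g$ be a topologically free Lie bialgebra over $\C[[\hbar]]$ with $\delta\equiv0$ modulo $\hbar$. Each $\g/\hbar^n\g$ is conilpotent, and the inverse limit of their quantizations is a QUE algebra.

We use the following known result. The Etingof-Kazhdan functor is an equivalence from such Lie bialgebras to QUE algebras \cite{EK2,EE}. It is also an equivalence from conilpotent complex Lie bialgebras, that is, prounipotent Poisson groups, to connected complex Hopf algebras \cite{EG}. In both cases the inverse is given by universal formulas.

By the argument of \cite{EE}, our functor $\g\mapsto H$ is then essentially surjective in both cases as well. Indeed, it is universal. It gives $U\g$ when $\delta=0$, and $A$ when the bracket is zero. Its composite with Etingof-Kazhdan dequantization therefore changes the bracket and cobracket of $\g$ only by universal terms of higher order, and such a substitution can be inverted order by order. We call $\g$ \emph{the Lie bialgebra of $H$}. In the QUE case it is defined over $\C[[\hbar]]$, and contains more information than the classical limit.

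\section{Hopf-cyclic (co)homology of the quantization}\label{sec:main}

This section proves Theorem A. We keep the notation of \S\ref{sec:q}.

\subsection{The cohomology case}
Let $\cA$ be an abelian category and $\kappa$ an endomorphism of its identity functor. A \emph{$\kappa$-mixed functor} is a sequence $T^n$, $n\geq0$, of exact functors from $\cA$ to an abelian category, with natural maps $b$ and $B$ of degrees $1$ and $-1$ such that
\[
b^2=B^2=0,\qquad bB+Bb=-T(\kappa).
\]
If $\kappa_M=0$, then $T(M)$ is a mixed complex. Write $H^nT$ for the cohomology of $b$.

\begin{lemma}\label{lem:comp}
Let $T$ and $T'$ be $\kappa$-mixed functors with $H^0T\simeq H^0T'$. Suppose that there is an additive functor $I\colon\cA\to\cA$ with a natural monomorphism $i\colon X\to IX$, such that $H^nT(IX)=H^nT'(IX)=0$ for $n>0$. If $\kappa_M=0$, then $T(M)$ and $T'(M)$ are joined by a natural chain of quasi-isomorphisms of mixed complexes.
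\end{lemma}

\begin{proof}
Call a \emph{$\kappa$-complex} a nonnegatively graded cochain complex $(Y,d)$ in $\cA$, equipped with a map $h$ of degree $-1$ such that $h^2=0$ and $dh+hd=\kappa$. These form an abelian category, which contains $M$ placed in degree zero. For a $\kappa$-complex $Y$, put
\[
\hat Y^p:=IY^p\oplus IY^{p-1},\qquad d(u,v):=\big(I(d)u,\ \kappa u-I(d)v\big),\qquad h(u,v):=(v,0).
\]
This is a $\kappa$-complex, and $y\mapsto(iy,ihy)$ is a monomorphism of $\kappa$-complexes $Y\to\hat Y$.

Apply this construction to $M$ and to the successive cokernels. We get a resolution $M\to Y_0\to Y_1\to\cdots$ by $\kappa$-complexes. Let $X$ be its total complex, with $d$ and $h$ multiplied by $(-1)^q$ on $Y_q$. Then $X$ is a $\kappa$-complex, and $M\to X$ is a quasi-isomorphism of $\kappa$-complexes. Each $X^p$ is a finite sum of objects in the image of $I$.

On $\operatorname{Tot}T(X)=\bigoplus T^n(X^p)$, take the differentials
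\[
b+(-1)^nT(d)\qquad\text{and}\qquad B+(-1)^nT(h).
\]
Their anticommutator is $-T(\kappa)+T(\kappa)=0$. We obtain maps of mixed complexes
\[
T(M)\longrightarrow\operatorname{Tot}T(X)\longleftarrow H^0T(X).
\]
The first is a quasi-isomorphism because the $T^n$ are exact. The second is one because $H^nT(X^p)=0$ for $n>0$. The same holds for $T'$ with the same $X$, and $H^0T(X)\simeq H^0T'(X)$ as mixed complexes.
\end{proof}

\begin{theorem}\label{thm:coh}
Let $\g$ be a flat conilpotent Lie bialgebra over a commutative $\mathbb Q$-algebra, and let $M$ be a stable aYD module. There is a natural chain of quasi-isomorphisms of mixed complexes
\[
\big(C^\bullet(H,\tilde M),b,B\big)\simeq(\Lambda^\bullet\g\ot M,d,\partial).
\]
\end{theorem}

\begin{proof}
Take $\cA=\aYD(\g)$. By Lemma \ref{lem:lap}, $T(X)=(\Lambda\g\ot X,d,\partial)$ is a $\kappa$-mixed functor. On $T'(X)=C^\bullet(H,\Psi X)$ we have $bB+Bb=T'(1-e^\kappa)$, by \eqref{para} and Proposition \ref{prop:ayd}. Replace $B$ by
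\[
B\circ T'\Big(\frac{\kappa}{e^\kappa-1}\Big).
\]
This makes $T'$ a $\kappa$-mixed functor, and does not change $B$ on stable modules. By Proposition \ref{prop:sev}(i), both $H^0T$ and $H^0T'$ are $\Gamma$. Put $IX=A\ot X$. This is a cofree $\g$-comodule, and $\Psi(IX)$ is a cofree $H$-comodule. Lemma \ref{lem:comp} applies.
\end{proof}

\subsection{The homology case}

\begin{theorem}\label{thm:hom}
Under the same assumptions, there is a natural chain of quasi-isomorphisms of mixed complexes
\[
\big(C_\bullet(H,\tilde M),b,B\big)\simeq(\Lambda^\bullet\g\ot M,\partial,d).
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:comp} in the opposite categories to $(\Lambda\g\ot X,\partial,d)$ and $C_\bullet(H,\Psi X)$, with $B$ modified as before. The homologies in degree zero agree by Lemma \ref{lem:free}(ii). For $i$, take the epimorphism $\Ind X\to X$. The higher homology of both complexes vanishes on $\Ind X$, by \S\ref{ss:dirac} and Lemma \ref{lem:free}(i).
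\end{proof}

\begin{proof}[Proof of Theorem A]
For connected Hopf algebras, combine \S\ref{ss:deq} with Theorems \ref{thm:equiv}, \ref{thm:coh} and \ref{thm:hom}.

In the QUE case, a topologically free stable aYD module is a compatible family of such modules, free over the rings $\C[\hbar]/\hbar^n$. By Theorem \ref{thm:equiv}, $\Psi$ is a bijection between aYD structures over $\g$ and over $H$ on any given module. It commutes with reduction, so these families correspond.

The complexes of Lemma \ref{lem:comp} also commute with reduction. Indeed, the maps $X\to A\ot X$ and $\Ind X\to X$ split over the ground ring, and we have $\Gamma(A\ot X)\simeq X\simeq\Ind X/(\Ind X)\g$. We thus obtain quasi-isomorphisms between towers of complexes with surjective transition maps. Their inverse limits are quasi-isomorphisms.
\end{proof}

\section{Applications and examples}\label{sec:app}

We give three applications: the Morita invariance theorem, a computation for quantized simple Lie algebras, and an extension to a class of Hopf algebroids.

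\subsection{Morita invariance of periodic (co)homology}

\subsubsection{The cubic Dirac operator}
Let $\g$ be free of finite rank over $\C$ or $\C[[\hbar]]$, with dual bases $x_i$ and $\xi^i$. The double $\dd=\g\oplus\g^*$ has the invariant form given by the pairing, and the mixed bracket
\[
[x,\xi]=\xi([-,x])+\xi(x_{[1]})x_{[2]}.
\]
For a module $M$ of level $\ell$, put $R(x)m=mx$ and $R(\xi)m=\xi(m_{[-1]})m_{[0]}$. Then \eqref{level} reads
\begin{equation}\label{cocycle}
R(\xi)R(x)-R(x)R(\xi)=R([x,\xi])-\ell\,\xi(Dx).
\end{equation}
So modules of level zero are the right $\dd$-modules on which the coaction is conilpotent.

Define $\chi\in\dd^*$ by $\chi(x)=-\frac12\tr_\g\ad x$ and $\chi(\xi)=\frac12\tr_{\g^*}\ad\xi$. In the cocycle identity for $\delta[x,y]$, take the trace of $y$ against the second tensor factor. This gives
\[
2Dx=[x,v]+x_{[1]}\tr_\g\ad x_{[2]},\qquad\text{where }\xi(v)=\tr_{\g^*}\ad\xi.
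\]
Equivalently, $\chi([x,\xi])=-\xi(Dx)$. Hence \eqref{cocycle} with $\ell=1$ says that $R+\chi$ is a right action of $\dd$. We regard aYD modules as $\dd$-modules in this way.

Let $\psi(\xi)$ be contraction with $\xi$. Then $\Lambda\g$ is a simple $\mathbb Z/2$-graded module over the Clifford algebra of $\dd$. With dual bases $u_p$ and $u^p$ of $\dd$, the cubic Dirac operator \cite{Kos} on $\Lambda\g\ot M$ is
\[
\cD=\sum_p\psi(u^p)\ot(R+\chi)(u_p)+\tfrac16\sum_{p,q,r}\langle[u_p,u_q],u_r\rangle\,\psi(u^p)\psi(u^q)\psi(u^r)\ot1.
\]
The following computation is standard; compare \cite{CS}.

\begin{lemma}\label{lem:kos}
We have $\cD=\partial-d$, and hence $\cD^2=1\ot\kappa$.
\end{lemma}

\begin{proof}
By the definitions in \S\ref{ss:dirac},
\[
\partial-d=\sum_p\psi(u^p)\ot R(u_p)+\tfrac12\sum_{i,j}\Big(\psi([x_i,x_j])\psi(\xi^i)\psi(\xi^j)+\psi(x_i)\psi(x_j)\psi([\xi^i,\xi^j])\Big)\ot1.
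\]
The antisymmetrisation of the cubic terms is the cubic term of $\cD$. By the Clifford relations, the remainder is $\sum_p\chi(u_p)\psi(u^p)\ot1$. The formula for $\cD^2$ follows from Lemma \ref{lem:lap}.
\end{proof}

\subsubsection{Proof of Theorem B}
We first check that $\g$ is finite-dimensional. Let $\g_n$ be the common kernel of the $n$-fold iterated cobrackets. Then $[\g_i,\g_j]\subseteq\g_{i+j-1}$ and $\delta\g_n\subseteq\sum_{i+j=n}\g_i\ot\g_j$. If $\g_n$ is given weight $2n-1$, both bracket and cobracket lower the weight. The associated graded algebra of $H$ is therefore a symmetric algebra on $\dim\g$ generators, and the Gelfand-Kirillov dimension of $H$ is $\dim\g$.

(i) The complex $\Lambda\g\ot M$ is bounded. By Theorem A, both periodic theories are the $\mathbb Z/2$-graded cohomology of $\partial+d$. Rescaling degree $n$ by $(\sqrt{-1})^n$ turns this operator into a nonzero multiple of $\partial-d=\cD$. The same proof applies to QUE algebras of finite rank.

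(ii) Let $\cC$ be the symmetric tensor category of finite-dimensional $\dd$-modules on which $\g^*$ acts nilpotently. Define $\cC'$ in the same way for $H'$. By Remark \ref{rem:zero}, we are given an equivalence $F\colon\cC\to\cC'$ which is braided for the structures defined by $\Phi$.

We claim that $F$ is symmetric monoidal for the undeformed structures, and preserves $t$. This is the argument of \cite{Dr,EG}. First, $t=\log\beta^2$ and $\mathrm{flip}=\beta e^{-t/2}$ are recovered from the braiding. Next, let $\varphi=\Phi(t_{12},t_{23})$ be the deformed associativity constraint. The endomorphisms $p=t_{12}$ and $q=\varphi^{-1}t_{23}\varphi$ of $(X\ot Y)\ot Z$ depend only on the braided structure, and
\[
\varphi=\Phi(p,\varphi q\varphi^{-1}).
\]
In noncommutative power series in $p,q$, this equation has a unique solution $\Xi$ with constant term $1$. The algebra generated by $t_{12}$ and $t_{23}$ is nilpotent, and induction along its powers gives $\varphi=\Xi(p,q)$. So the undeformed constraint is the deformed one composed with $\Xi(p,q)^{-1}$. This proves the claim.

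Any two fibre functors on a neutral Tannakian category over $\C$ are isomorphic; see \cite{Wib}. We may therefore assume that $F$ commutes with the forgetful functors. Then $\dd$ and $\dd'$ act on the same spaces, and the action of $-\sum_pu^p\ot u_p$ on tensor products is the same for both, namely $t$.

These actions are faithful. Indeed, $\g^*$ is a nilpotent Lie algebra, so its elements are ad-nilpotent on $\dd$. By \cite{Hoch}, $\dd$ has a faithful finite-dimensional representation in which all ad-nilpotent elements act nilpotently, and this representation lies in $\cC$. The same holds for $\dd'$.

Since $t$ is nondegenerate, the image of $\dd$ in the endomorphisms of the forgetful functor is the span of the tensor factors of $t$. So is the image of $\dd'$. This identifies $\dd$ with $\dd'$ as Lie algebras with invariant forms, and $F$ becomes the identity on underlying $\dd$-modules.

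Finally, $\chi$ vanishes on the nilpotent Lie algebra $\g^*$. So $\cC$ is also the category of finite-dimensional aYD modules over $\g$, and likewise for $\cC'$. The graded Clifford modules $\Lambda\g$ and $\Lambda\g'$ are isomorphic up to a shift of parity $\epsilon$, and such an isomorphism identifies the two Dirac operators. By Lemma \ref{lem:kos}, the stable modules correspond. Theorem \ref{thm:equiv} and part (i) complete the proof.\qed

\begin{rem}
The last step needs only an isomorphism $\dd\simeq\dd'$ preserving the forms, and applies to all modules which are conilpotent for both decompositions. For example, let $\mathfrak n$ be the Lie algebra of a unipotent group $N$. Then $U\mathfrak n$ and $\mathcal O(N)$ have the same double. For trivial coefficients, the isomorphism of their periodic cohomologies is Poincar\'e duality for $\mathfrak n$. Their simplicial cohomologies are $\Lambda\mathfrak n$ and $H^\bullet(\mathfrak n)$, so these do depend on the decomposition.
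\end{rem}

\begin{rem}
The algebra $\mathrm{Cl}(\dd)\ot U\dd$ with the differential $[\cD,-]$ has cohomology $\C$, by \cite{AM}. The centre of $U\dd$ therefore acts on $\ker\cD/\operatorname{im}\cD$ by one character, which does not depend on $M$. By Theorem B, periodic Hopf-cyclic (co)homology vanishes for all coefficients with any other central character.
\end{rem}

\subsection{Quantized simple Lie algebras}
Let $\mathfrak s$ be a complex simple Lie algebra of rank $l$. Let $r\in\Lambda^2\mathfrak s$ be such that its Schouten square $\phi$ is a nonzero invariant. The standard $r$-matrix is an example, as are all Belavin-Drinfel'd $r$-matrices. Give $\g=\mathfrak s[[\hbar]]$ the cobracket with $dx=\hbar L_xr$, and let $H$ be its quantization.

We have $Dx=-\partial dx=[v,x]$ with $v=-\hbar\,\partial r$. Since $D$ is a coderivation, $\delta v$ is invariant, and hence zero. A module of rank one has zero action, so \eqref{level} forces its coaction to be $\lambda(1)=v\ot1$. This defines a stable aYD module $M$. Thus $\tilde M$ is the unique stable aYD module of rank one over $H$, that is, its unique modular pair in involution.

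Recall that $(\Lambda\mathfrak s)^{\mathfrak s}$ is an exterior algebra on odd generators $\phi,p_2,\dots,p_l$.

\begin{cor}
There are isomorphisms of $\mathbb Z/2$-graded $\C[[\hbar]]$-modules
\[
HP^\bullet(H,\tilde M)\simeq HP_\bullet(H,\tilde M)\simeq\big(\C[\hbar]/\hbar^2\big)\ot_\C\big(\phi\wedge\Lambda(p_2,\dots,p_l)\big).
\]
\end{cor}

\begin{proof}
The operators $d$ and $\hbar[\partial,\psi(r)]$ agree on $1$ and have the same commutator with each $\psi(x)$, so they are equal. Also, $[[\partial,\psi(r)],\psi(r)]$ is a nonzero multiple of $\psi(\phi)$. Conjugation by $e^{\hbar\psi(r)}$ therefore turns $\partial+d$ into $\partial+c\hbar^2\psi(\phi)$, with $c\ne0$. The commutator of this operator with $\psi(x)$ is $L_x$, so all nontrivial isotypic components are acyclic. On the invariants $\partial$ vanishes, and the result follows from Theorem A.
\end{proof}

\subsection{Left Hopf algebroids of action type and the torus}
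Let $(R,U)$ be a left Hopf algebroid with target map $\mathsf t$, in the conventions of \cite{EKK}. Let $H$ be a connected complex Hopf algebra. We say that $U$ is \emph{of action type} over $H$ if there is an algebra map $H\to U$, compatible with coproducts and counits, such that
\[
R\ot H\longrightarrow U,\qquad r\ot h\longmapsto\mathsf t(r)h,
\]
is bijective. Enveloping algebras of action Lie algebroids are of this type. So are the smash products of $H$ with braided commutative Yetter-Drinfel'd algebras \cite{BM}, whose base is in general noncommutative.

\begin{cor}
Let $U$ be of action type over $H$, and let $N$ be a stable aYD module over $U$. Its restriction to $H$ is $\tilde M$ for a stable aYD module $M$ over $\g$. The Hopf-cyclic cohomology and homology of $U$ with coefficients in $N$ are computed by $(\Lambda\g\ot M,d,\partial)$ and $(\Lambda\g\ot M,\partial,d)$, respectively. The same is true after any Morita base change of $U$ and $N$.
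\end{cor}

\begin{proof}
The hypothesis identifies $U^{\ot_Rn}\ot_RN$ with $H^{\ot n}\ot N$, and $N\ot_{R^o}U^{\ot_{R^o}n}$ with $N\ot H^{\ot n}$. In particular, the coaction of $U$ is a coaction of $H$. On $H$, the translation map of $U$ is $h\mapsto h_{(1)}\ot S(h_{(2)})$. The aYD condition, the stability condition and the structure maps of \cite[\S2.6]{EKK} therefore reduce to those over $H$. Now apply Theorem A. The last statement follows from \cite[Theorem A]{EKK}, by which Morita base change preserves both theories.
\end{proof}

For the Lie algebroid of vector fields on the $2$-torus, $H$ is the enveloping algebra of the abelian Lie algebra $\C^2$. If the coaction on $N$ is trivial, then $d=0$. We recover the computation over the rational noncommutative torus in \cite[Corollary B]{EKK}, now without any flatness assumption on $N$.

\end{document}
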